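# Castelnuovo–Mumford Regularity of Powers of Binomial Edge Ideals of Block Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** LaClair proved that $\operatorname{reg}(S/J_G)=\nu(G)$ for every block graph $G$, where $\nu(G)$ is defined by families of induced paths. We determine the exponents to which this theorem extends. Over any field, the formula $\operatorname{reg}(S/J_G^s)=\nu(G)+2(s-1)$ holds for all block graphs with an edge if and only if $s\le 3$. It holds for every $s$ if each component of $G$ has at most one block with three or more cut vertices. With two such blocks it can fail by an arbitrarily large amount.

## 1. Introduction

The binomial edge ideal $J_G$ of a graph $G$ is generated by the minors $f_{uv}=x_uy_v-x_vy_u$, $uv\in E(G)$, in the ring $S=\mathbb K[x_v,y_v:v\in V(G)]$ [HHHKR, O]. LaClair [L] attached to $G$ a number $\nu(G)$, the largest total length of a family of directed oriented induced paths. Answering a question of Herzog and Rinaldo [HR], he proved that $\operatorname{reg}(S/J_G)=\nu(G)$ for block graphs. For monomial edge ideals of forests, the analogous formula extends to all powers [BHT]. This suggests the following.

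**Question 1.1.** For which block graphs $G$ and exponents $s$ do we have
$$\operatorname{reg}(S/J_G^s)=\nu(G)+2(s-1)\,?\tag{1.1}$$

Jayanthan, Kumar and Sarkar [JKS] proved the inequality $\ge$ with the length of a longest induced path in place of $\nu(G)$, and they settled stars. The regularity of all powers has also been computed for closed graphs [ERT], for almost complete intersections [SZ], and for trees whose edge binomials form a $d$-sequence [NK].

Call a block *branching* if it contains at least three cut vertices.

**Theorem A.** *Let $\mathbb K$ be any field and let $G$ be a block graph with at least one edge. Then $\operatorname{reg}(S/J_G^s)\ge\nu(G)+2(s-1)$ for all $s\geq 1$. Moreover:*

1. *Formula (1.1) holds for $s\le 3$ (Theorem 6.1).*
2. *Formula (1.1) holds for all $s$ if each component of $G$ has at most one branching block (Theorem 5.4).*
3. *For each $p\ge1$ there is a connected block graph with two branching blocks for which the left side of (1.1) exceeds the right side by at least $p$, for all $s\ge p+3$ (Theorem 7.1).*

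LaClair's formula is the case $s=1$. By (3), a single graph on twelve vertices violates (1.1) for every $s\ge4$. So neither the range in (1) nor the number of branching blocks in (2) can be enlarged. We do not classify the individual graphs that satisfy (1.1) for all $s$.

Section 3 proves the lower bound, using an invariant $\mu(G)$ that equals $\nu(G)$ on block graphs. Section 4 removes non-branching blocks by a filtration. This combines leaf removal, as in [BHT], with Huneke's filtrations of powers [H] and Zariski's notion of a contracted ideal [ZS, Appendix 5]. Sections 5 and 6 treat branching blocks by means of a complex whose higher homology is torsion, an idea in the spirit of [EHU]. Section 7 gives the counterexamples.

## 2. Background

### 2.1. Graphs

Graphs are finite and simple. The *completion* $G_v$ is obtained by joining all neighbours of $v$ to each other, and $v$ is *simplicial* if $G_v=G$. A *block graph* is a graph whose blocks are complete. Its simplicial vertices are its non-cut vertices. We identify a complete graph with its vertex set, and we do not count isolated vertices as blocks.

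A *branch* at $v$ is the subgraph induced by $v$ and one component of $G-v$ adjacent to $v$. To *merge* some blocks containing $v$ is to replace them by the complete graph on their union. Graphs are *glued at $v$* if $v$ is their only common vertex.

### 2.2. Castelnuovo–Mumford Regularity

For $X\subseteq V=V(G)$, let $S_X=\mathbb K[x_v,y_v:v\in X]$, with irrelevant ideal $\mathfrak m_X$, and put $A_v=S_{\{v\}}$. Modules are $\mathbb Z^V$-graded, and unadorned tensor products are over $\mathbb K$. The *$X$-degree* of $a\in\mathbb Z^V$ is $a(X)=\sum_{v\in X}a_v$. For a bounded complex $\mathcal C$ of finitely generated $S$-modules, put
$$\operatorname{reg}_X\mathcal C=\sup\{p+d: H^p_{\mathfrak m_X}(\mathcal C)\ne0\text{ in $X$-degree }d\},\qquad \operatorname{reg}=\operatorname{reg}_V .$$

The usual inequalities for short exact sequences hold for exact triangles. Regularity is additive on derived tensor products. For a module in nonnegative multidegrees, passing to the part of $v$-degree zero does not increase regularity. Since $R\Gamma_{\mathfrak m_V}=R\Gamma_{\mathfrak m_{V\setminus X}}R\Gamma_{\mathfrak m_X}$, we also have
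$$\operatorname{reg}\mathcal C=\sup_{b\in\mathbb Z^X}\operatorname{reg}\,(R\Gamma_{\mathfrak m_X}\mathcal C)_b.\tag{2.1}$$
Such graded parts always retain their total degree.

### 2.3. Binomial Edge Ideals

Put $R_G=S_{V(G)}/J_G$. This ring is reduced [HHHKR]. For a vertex $v$, put
$$E_v(G)=\operatorname{Tor}_1^{A_v}(R_G,\mathbb K),\qquad \Gamma_v(G)=J_{G_v}/J_G.$$

**Lemma 2.1.**

(a) *We have $(R_G)_a\cong\bigotimes_C\mathbb K[x,y]_{a(C)}$, where $C$ runs over the components of $G[\operatorname{supp}a]$.*

(b) *If $v$ is simplicial, then $R_G$ is a direct sum of $A_v$-modules $\mathfrak m_v^w(w)$, $w\ge0$, and has the free resolution*
$$0\to E_v(G)\otimes A_v\to R_{G-v}\otimes A_v\to R_G\to0 .$$
*If also $x_v$ is a nonzerodivisor on $Z$, then $\operatorname{Tor}^{A_v}_{>0}(R_G,Z)=0$.*

(c) *For any $v$, the module $\Gamma_v(G)$ lives in $v$-degree $0$. Also $\operatorname{reg}\Gamma_v(G)\le\operatorname{reg}R_G$ and $\operatorname{reg}E_v(G)\le\operatorname{reg}R_G+1$.*

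*Proof.* The relation $f_{uv}$ moves a factor $y$ along the edge $uv$. So two monomials of multidegree $a$ agree in $R_G$ exactly when they have equally many factors $y$ on each $C$. This proves (a).

Fixing all degrees except $a_v$ gives the decomposition and the resolution in (b). Hence $\operatorname{Tor}_1^{A_v}(R_G,Z)$ is an $\mathfrak m_v$-torsion submodule of a sum of copies of $Z$, and so it vanishes.

By (a), the map $R_G\to R_{G_v}$ is bijective in positive $v$-degrees. Thus $R_G\cong\Gamma_v(G)\oplus R_{G_v}$ over $A_v$, and $\operatorname{Tor}_i^{A_v}(R_G,\mathbb K)$ lives in $v$-degree $i$. Therefore $R_G\otimes^L_{A_v}\mathbb K$ is the direct sum of its homology modules over $S_{V-v}$. Since $\operatorname{Tor}_2=\Gamma_v(G)(-2)$, (c) follows. ∎

In particular, regularity is additive when two graphs are glued at a vertex that is simplicial in both, as shown in [JNR].

After inverting $x_v$, the substitution $y_u\mapsto y_u+x_uy_v/x_v$ for $u\ne v$ turns $f_{vu}$ into $x_vy_u$ and fixes the other minors. Different branches at $v$ then involve disjoint sets of variables. We call this *working on a chart at $v$*. The same can be done after inverting $y_v$.

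Now let $B=\{1,\dots,n\}$ and $P=J_B$. A product $m=f_{i_1j_1}\cdots f_{i_dj_d}$ with $i_k<j_k$ is *standard* if both index sequences increase weakly. Put $|m|=d$, and let $|m|_0$ count the factors not involving $n$. Put
$$U(m)=\{i_d,\dots,n\},\qquad U(1)=B,\qquad \mathfrak q_m=P+\mathfrak m_{B\setminus U(m)} .$$
The standard basis theorem [BV, Chapter 4] says that the products
$$m\,x_{k_1}\cdots x_{k_p}y_{k_{p+1}}\cdots y_{k_q},\qquad k_1\le\dots\le k_q\text{ in }U(m),$$
form a basis of $S_B$. For fixed $m$, the cofactors form a basis of $S_B/\mathfrak q_m=R_{U(m)}$.

Give $f_{ij}$ the weight $(j-i)^2+n^2(i+j)$, and let $\omega(m)$ be the total weight of $m$. Order the standard products by $\prec$, lexicographically in $(|m|,|m|_0,-\omega(m))$, breaking ties arbitrarily. Call a set $\Sigma$ of standard products *closed* if $m\in\Sigma$, $m'\succ m$ and $|m'|_0\ge|m|_0$ imply $m'\in\Sigma$.

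**Lemma 2.2.** *If $\Sigma$ and $\Sigma\sqcup\{m\}$ are closed, then $(\Sigma):m=\mathfrak q_m$. If $\Sigma$ is closed with finite complement, then $S_B/(\Sigma)$ has a filtration with factors $R_{U(m)}(-\deg m)$, $m\notin\Sigma$. This applies to $S_B/P^s$.*

*Proof.* The relations
$$f_{il}f_{jk}=f_{ik}f_{jl}-f_{ij}f_{kl}\quad(i<j<k<l),\qquad x_kf_{ij}=x_if_{kj}-x_jf_{ki}\quad(k<i<j),$$
and the analogue of the second with $y$, preserve $|m|$, do not decrease $|m|_0$, and decrease $\omega$. Hence $\mathfrak q_m m$ lies in the ideal generated by the standard $m'\succ m$ with $|m'|_0\ge|m|_0$. By descending induction in each degree, $(\Sigma)$ is spanned by the basis elements whose standard product lies in $\Sigma$. This gives the colon ideal. For the filtration, repeatedly add to $\Sigma$ its largest missing element. ∎

## 3. The Invariant $\mu(G)$

### 3.1. Definition and First Properties

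**Definition 3.1.** Let $\kappa(G)$ be the number of cut vertices of $G$ plus the number of components having an edge. Put $\mu(G)=\max_{U\subseteq V}\kappa(G[U])$.

Let $\kappa_v(G)$ be the same count as $\kappa(G)$, omitting $v$ and its component. It is additive under gluing at $v$, and it is unchanged by adding edges between neighbours of $v$. The difference $\kappa(G)-\kappa_v(G)$ is $0$ if $v$ is isolated, $2$ if $v$ is a cut vertex, and $1$ otherwise.

**Lemma 3.2.** *The following hold for block graphs.*

(a) *If $v$ is simplicial, then $\kappa(G-v)\le\kappa(G)\le\kappa(G-v)+1$ and $\kappa_v(G)\le\kappa(G-v)\le\kappa_v(G)+1$.*

(b) *If $G^1,G^2$ are glued at a vertex simplicial in both, then $\mu(G^1)+\mu(G^2)\le\mu(G^1\cup G^2)$.*

(c) *For every $v$, $\mu(G_v)\le\mu(G-v)+1$.*

(d) *Let $G^1,G^2$ be glued at $v$, with $v$ simplicial in $G^1$. Let $G$ be their union, possibly with the block of $G^1$ at $v$ merged with one block of $G^2$. Then $\mu(G^1)+\mu(G^2)\le\mu(G)+1$.*

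*Proof.* Adding a simplicial vertex merges no components and destroys no cut vertex. It changes $\kappa$ only if it has degree one, and then by at most one. This gives (a). In particular, a maximizing set can be taken to contain all simplicial vertices. Taking the union of two such sets proves (b).

For (c), take a maximizing set $U\ni v$ for $G_v$. Applying (a) in each branch gives $\kappa(G_v[U])\le\kappa_v(G[U])+1\le\kappa(G[U]-v)+1$.

For (d), take maximizing sets $U_1\ni v$ and $U_2$, and put $U=(U_1-v)\cup U_2$. If no edge joins the two parts, use (a). Otherwise the joining edges run between two cliques and unite them into one clique. Then all cut vertices of $G^1[U_1]$ and $G^2[U_2]$ remain cut vertices of $G[U]$, and at most one component is lost. ∎

### 3.2. The Lower Bound

**Theorem 3.3.** *For every graph $G$ with an edge and every $s\ge1$, we have $\operatorname{reg}(S/J_G^s)\ge\mu(G)+2(s-1)$.*

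*Proof.* Choose a smallest $U$ with $\kappa(G[U])=\mu(G)$. Restricting to multidegrees supported on $U$, we may assume $U=V$. Then $G$ has no isolated vertex. It has a leaf, because a block with at most one cut vertex can be cut down to an edge without changing $\kappa$. Let $e$ be the edge at this leaf.

Root each component at a non-cut vertex, using the leaf for its own component. Make every block complete, and at each cut vertex merge the blocks pointing away from the root. The result has $k=\kappa(G)$ blocks $Q_1=e,Q_2,\dots,Q_k$, and no vertex lies in three of them. Put
$$I=(f_e^s)+J_{Q_2}+\dots+J_{Q_k},\qquad h=\sum_i(|Q_i|-1).$$
By Lemma 2.1(b), $S/I$ is resolved by the tensor product of the Koszul complex on $f_e^s$ and the Eagon–Northcott complexes of $Q_2,\dots,Q_k$. So $\operatorname{Ext}^h_S(S/I,S)$ is generated in degree $-d$, where $d=h+k+2(s-1)$.

We have $J_G^s\subseteq I\subseteq\mathfrak p$, where $\mathfrak p$ is the binomial edge ideal obtained by making each component complete. This is a minimal prime of $J_G$ of height $h$ [HHHKR]. By duality for modules of finite length, the map $\operatorname{Ext}^h(S/I,S)\to\operatorname{Ext}^h(S/J_G^s,S)$ is nonzero after localizing at $\mathfrak p$. Hence its target is nonzero in degree $-d$. So the $h$-th module in the minimal resolution of $S/J_G^s$ has a generator of degree at least $d$. ∎

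For $s=1$, the corresponding bounds for trees and block graphs are in [JNR, HR]. The next proposition is close to the work of Mascia and Rinaldo [MR], and we include a proof for completeness.

**Proposition 3.4.** *For a block graph, $\mu(G)=\operatorname{reg}R_G=\nu(G)$.*

*Proof.* The second equality is LaClair's theorem. It remains to prove $\operatorname{reg}R_G\le\mu(G)$, by induction on the number of cut vertices. If there are none, $G$ is a disjoint union of complete graphs and the claim is clear.

Otherwise choose a cut vertex $v$ all but at most one of whose blocks contain no other cut vertex. If $v$ lies in exactly two blocks, use additivity of regularity and Lemma 3.2(b).

If $v$ lies in more blocks, it has simplicial neighbours $u,u'$ in different blocks. Take a maximizing set $U\supseteq\{u,u',v\}$ for $G_v$. Then $v$ is a cut vertex of $G[U]$, so $\mu(G_v)<\mu(G)$. Now apply induction to Ohtani's exact sequence [O]
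$$0\to R_G\to R_{G_v}\oplus R_{G-v}\to R_{G_v-v}\to0 .\qquad∎$$

### 3.3. Merging Blocks

For a block graph $G'$ with simplicial vertex $v$, put $p(G')=\mu(G'-v)$ and $q(G')=\max_{U\ni v}\kappa_v(G'[U])$. Lemma 3.2(a) gives $q\le p\le q+1$. Call $G'$ *heavy* at $v$ if $p=q+1$.

**Lemma 3.5.** *Let $G$ consist of block graphs $G^0,\dots,G^k$ glued at a vertex $v$ that is simplicial in each. Merge the blocks of $G^1,\dots,G^l$ at $v$ to obtain $G'$. If one of $G^1,\dots,G^l$ is heavy, or none of $G^{l+1},\dots,G^k$ is, then $\mu(G')\le\mu(G)$. In particular, merging all blocks at $v$ but one never increases $\mu$.*

*Proof.* Let $U$ be maximizing for $G'$. If $v\in U$, or if $U$ meets at most one of the merged blocks, then $\kappa(G'[U])\le\kappa(G[U])$.

Otherwise let $U^*$ consist of $v$ and the part of $U$ in $G^1\cup\dots\cup G^l$. Put $t=\kappa_v(G[U^*])$, $p_i=p(G^i)$ and $q_i=q(G^i)$. Lemma 3.2(a) gives
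$$\mu(G')\le t+1+p_0+\sum_{i>l}p_i .$$
If one of the merged graphs is heavy, then $t+1\le p_1+\dots+p_l$, so the right side is at most $\mu(G-v)$.

Under the other hypothesis, the right side is at most $t+2+q_0+\sum_{i>l}q_i$. This value of $\kappa$ is attained in $G$ by the union of $U^*$ with sets realizing these $q_i$, because $v$ is a cut vertex of $G[U^*]$. ∎

An *ordered block graph* is a connected block graph whose blocks are listed as $B_1,\dots,B_r$ with each $B_i\cup\dots\cup B_r$ connected. For $i<r$, the *top* of $B_i$ is the vertex it shares with later blocks.

Let $\hat\mu(G)$ be the largest value of $\mu$ obtainable by merging, at each vertex $v$, an initial segment of the blocks with top $v$. A merged block takes the position of its last constituent. Then $\hat\mu$ does not increase under such merges, or on passing to a connected induced subgraph containing $B_r$.

**Corollary 3.6.** *A connected block graph can be ordered, with any prescribed last block, so that $\hat\mu(G)=\mu(G)$.*

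*Proof.* Order the blocks by decreasing distance from the last one. Among blocks with the same top, put those lying in heavy branches first. Perform any given merges starting nearest the last block. At each step the branches being merged are still unchanged, so Lemma 3.5 applies. ∎

In the inductions below, a proper initial segment of the blocks is declared *hard* and the remaining blocks *soft*. With $H$ and $F$ their respective unions, we aim to prove
$$\operatorname{reg}S/(J_H+J_F^s)\le\hat\mu(G)+2(s-1).\tag{3.1}$$
For connected $G$, the upper bound in (1.1) follows by taking no hard blocks and applying Corollary 3.6.

Disconnected graphs follow as well. Bounds for exponents up to $s$ give $\operatorname{reg}J^j/J^{j+1}\le\mu+2j$ for $j<s$ on each component. The associated graded ring of $J_G$ is the tensor product of those of the components, and $\mu$ is additive over components.

## 4. Preliminaries on Contracted Ideals

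### 4.1. Removing a Non-Branching Block

For $X\subseteq V$, put $z_v=y_v/x_v$ and $\tilde S=S[z_v:v\in X]$. This is a polynomial ring in the $x_v$, $v\in X$, over
$$T=\mathbb K[z_v\ (v\in X),\ x_u,y_u\ (u\notin X)].$$
Write $g\in S_a$ as $\bar g\prod_{v\in X}x_v^{a_v}$ with $\bar g\in T$. For a multigraded ideal $I$, let $I[a]\subseteq T$ be generated by the $\bar h$, where $h$ runs over the generators of $I$ whose degree is at most $a$ on $X$. Then $g\in I\tilde S$ if and only if $\bar g\in I[a]$.

We call $I$ *$X$-contracted* if $I\tilde S\cap S=I$, and *contracted* if this holds for $X=V$. The property passes to smaller sets $X$. By Lemma 2.1(a), every binomial edge ideal is contracted.

**Lemma 4.1.** *Let $g\in S_a$, let $\mathfrak c$ be a multigraded ideal, and suppose $\bar g\in\mathfrak c[a]+J_H[b]$ with $b\ge a$. Let $D$ be the set of non-isolated vertices $w$ of $H$ with $b_w>a_w$. Assume that $D$ is independent in $H$, and that $X$ contains $D$ and its neighbours in $H$. Then $\bar g\in(\mathfrak c+J_{H'})[a]$, where $H'$ is $H$ completed at the vertices of $D$.*

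*Proof.* Only vertices $w\in D$ with $a_w=0$ matter. For these, $z_w$ occurs neither in $\bar g$ nor in the generators of $\mathfrak c[a]$. If $w$ has a neighbour $u$ in $H$ with $a_u>0$, substitute $z_w\mapsto z_u$. Each generator $z_{u'}-z_w$ becomes $z_{u'}-z_u\in J_{H'}[a]$. If there is no such neighbour, $w$ contributes no generator. ∎

For the next proposition, let $B=\{1,\dots,n\}$, $P=J_B$, $c=n-1$ and $v=n$. Suppose that
$$V=V'\sqcup\{1,\dots,n-2\}\sqcup V'',\qquad c\in V',\quad v\in V''.$$
Let each edge of $H$ lie in $V'$ or in $V''$, and let each edge of $F$ lie in $V''$. Let $X$ contain $N_H(c)\cup N_H(v)$, with $X\cap B=\{c,v\}$.

For a standard product $m$, let $H(m)$ be $H$ completed at those of $c,v$ that occur in $m$. Put
$$I=J_H+(P+J_F)^s,\qquad I_m=J_{H(m)}+\mathfrak q_m+J_F^{s-|m|}.$$

**Proposition 4.2.** *Suppose that $I_m$ is $X$-contracted whenever $0<|m|<s$. Then $(I+P)/I$ has a filtration with factors $(S/I_m)(-\deg m)$, $0<|m|<s$. If $I+P$ is also $X$-contracted, then so is $I$.*

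*Proof.* Let $D_m$ be generated by the standard products above $m$. We have $\mathfrak m_wJ_{H_w}\subseteq J_H$ for each vertex $w$. Together with Lemma 2.2, this gives $mI_m\subseteq I+D_m$. We claim that, for $g\in S_a$,
$$mg\in(I+D_m)\tilde S\ \Longrightarrow\ g\in I_m.\tag{4.1}$$
This shows $(I+D_m):m=I_m$, which gives the filtration. It also shows that an element of $I\tilde S\cap(I+P)$ descends through every step of the filtration into $I$.

Put $j=|m|$, $j_0=|m|_0$ and $b=a+\deg m$. Let $\mathfrak A\subseteq S_B$ be generated by the standard $m'$ with $m'\succ m$ or $|m'|_0>j_0$. This set is closed, and it remains closed when $m$ is added.

Consider a generator $m'h$ of $(P+J_F)^s$ whose degree is at most $b$ on $X$. Here $m'$ is standard and $h$ is a product of $s-|m'|$ edge binomials of $F$. If $m'\notin\mathfrak A$, then $|m'|\le j$ and $|m'|_0\le j_0$, so
$$\deg_vh\le a_v+(j-j_0)-(|m'|-|m'|_0)\le a_v+j-|m'|.$$
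Discarding $j-|m'|$ factors of $h$, those involving $v$ first, shows that $\bar h\in J_F^{s-j}[a]$. Hence
$$\bar m\bar g\in\mathfrak A[b]+\mathfrak b,\qquad\text{where }\mathfrak b=J_H[b]+J_F^{s-j}[a].$$

Each generator of $\mathfrak b$ involves only $V'$ or only $V''$. Each is invariant under the translations $z_u\mapsto z_u+t$, $y_u\mapsto y_u+tx_u$. Translating by $-z_c$ on $V'$ and by $-z_v$ on $V''$ shows that $T/\mathfrak b$ is free over $S_{B\setminus\{c,v\}}[z_c,z_v]$. Therefore $\bar g\in(\mathfrak A[b]:\bar m)+\mathfrak b$.

For $U\supseteq\{c,v\}$, the sequence $y_c-x_cz_c,\ y_v-x_vz_v$ is regular on the Cohen–Macaulay ring $R_U[z_c,z_v]$. Indeed, the locus in $\operatorname{Spec}R_U$ where $k$ of these two columns vanish has codimension at least $k$. By Lemma 2.2, $S_B/(\mathfrak A,m)$ is thus Tor-independent of $S_B[y_c/x_c,y_v/x_v]$. So the equality $\mathfrak A:m=\mathfrak q_m$ extends to this ring, giving $\mathfrak A[b]:\bar m=\mathfrak q_m[a]$.

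Lemma 4.1 now gives $\bar g\in I_m[a]$, which proves (4.1). ∎

**Corollary 4.3.** *Let $B$ be the first soft block of an ordered block graph, and let $F$ be the union of the later blocks, possibly empty. Put $I=J_H+(J_B+J_F)^s$. Assume that $J_{H'}+J_F^k$ is contracted for all $k\le s$ and every choice of hard part $H'$ attached to $F$. For $c\in B$, let $L_c=(f_{uc}:u\in B-c)$. Then $J_H+(L_c+J_F)^s$ is contracted. Consequently, for $X=V$, the module $(I\tilde S\cap S)/I$ is $\mathfrak m_B$-torsion.*

*Proof.* Replace $B$ by the star with centre $c$. Apply Proposition 4.2 with $X=V$ to the edges of the star, removing a leaf edge of the soft part each time. The last statement follows from $\mathfrak m_cJ_B\subseteq L_c$. ∎

### 4.2. Full Modules

Let $A=A_v=\mathbb K[x,y]$, $\mathfrak m=\mathfrak m_v$ and $\operatorname{soc}N=0:_N\mathfrak m$. Call $N$ *full* if $0:_Nx=\operatorname{soc}N$. If $I$ is contracted, then every submodule of $S/I$ is full, since $y=z_vx$ in $\tilde S$.

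**Lemma 4.4.** *In (a)–(c), let $N$ be full.*

(a) *If $L$ is a sum of shifts of modules $\mathfrak m^w$ and $A/(x)$, then $\operatorname{Tor}_1^A(L,N)=\operatorname{Tor}_1^A(L,\mathbb K)\otimes\operatorname{soc}N$.*

(b) *Let $L$ be as in (a) and generated in $v$-degree $d$. Let $L'$ be generated in $v$-degrees at most $d$. Then any exact sequence $0\to L'\to L''\to L\to0$ remains exact under $\otimes_AN$.*

(c) *If $N$ has generators in $v$-degrees at most $r$ and relations in $v$-degrees at most $r+1$, then $\operatorname{reg}_vN\le r$.*

(d) *A module generated in $v$-degree $0$ with linear relations is full, provided $0:x$ and $0:\mathfrak m$ agree in $v$-degree $0$.*

*Proof.* The module $\operatorname{Tor}_1^A(\mathfrak m^w,N)$ consists of the tuples $(n_1,\dots,n_w)$ with
$$yn_1=0,\qquad xn_i=yn_{i+1}\ \ (i<w),\qquad xn_w=0.\tag{4.2}$$
Fullness and descending induction put all $n_i$ in the socle. The case $A/(x)$ is the definition of fullness. This proves (a).

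By (a), it suffices to check (b) for $N=\mathbb K$. There the connecting map goes from degree $d+1$ to degrees at most $d$, so it vanishes.

For any $N$, the Koszul complex gives an injection $\big((0:_Nx)/y(0:_Nx)\big)(-1)\to\operatorname{Tor}_1^A(N,\mathbb K)$. So relations in degrees at most $r+1$ force $0:_Nx$ to be generated in degrees at most $r$. This proves (d). It also proves (c), since $\operatorname{Tor}_2^A(N,\mathbb K)=(\operatorname{soc}N)(-2)$. ∎

## 5. Block Graphs with One Branching Block

### 5.1. Attaching Hard Branches

Let $B$ be the first soft block of an ordered block graph $G$. Put $C=B$ if it is the only soft block. Otherwise put $C=B-v$, where $v$ is its top. For $c\in C$, let $H^c$ be the component of $c$ after deleting the edges of $B$, and let $\bar H^c$ be its completion at $c$.

Let $Z$ be a module in nonnegative multidegrees over a polynomial ring not involving the variables of $H^c-c$. Write $Z_{>0}$ for its part of positive $c$-degree. Define a complex in homological degrees $1$ and $0$ by
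$$\Phi_c(Z):\qquad Z\otimes E_c(\bar H^c)\longrightarrow\frac{Z\otimes R_{H^c-c}}{Z_{>0}\otimes\Gamma_c(H^c)} .$$
The differential comes from Lemma 2.1(b). In positive $c$-degrees this complex computes $Z\otimes^L_{A_c}R_{\bar H^c}$. In $c$-degree zero it is $(Z/Z_{>0})\otimes R_{H^c-c}$.

Let $\Phi$ be the composite of the $\Phi_c$, $c\in C$. It is an exact functor. It commutes with $\otimes_{A_v}N$ when $v\notin C$. For cyclic $Z$ generated in degree zero, $H_0\Phi(Z)$ is obtained by adjoining the variables and edge binomials of the $H^c$.

Over $S_B$, the degree-zero term of $\Phi_c(Z)$ is a sum of copies of $Z$ and $Z/Z_{>0}$. Its degree-one term is a sum of copies of $Z(-1)$. Hence
$$\operatorname{reg}_B\Phi(Z)\le\operatorname{reg}_BZ.\tag{5.1}$$

Let $U\subseteq B$ contain $B\setminus C$, with $|U|\ge2$, and let $\gamma\in\mathbb N^B$. Form $G(U,\gamma)$ from the complete graph $U$ by attaching, at each $c\in U\cap C$, the graph $H^c$ if $\gamma_c=0$ and the graph $\bar H^c$ otherwise. Put
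$$\rho(U)=\sum_{c\in B\setminus U}\max\{\mu(H^c-c),\,\mu(\bar H^c)\}.$$

**Lemma 5.1.** *There is a complex $\mathcal K$ with $\operatorname{reg}\mathcal K\le\rho(U)$, equal to $\mathbb K$ if $U=B$, such that*
$$\Phi(R_U(-\gamma))\simeq R_{G(U,\gamma)}(-\gamma)\otimes\mathcal K .$$
*If $C=B-v$ and $N$ is full at $v$, then also*
$$\Phi(R_U(-\gamma)\otimes_{A_v}N)\simeq(R_{G(U,\gamma)}(-\gamma)\otimes_{A_v}N)\otimes\mathcal K,$$
*and $\operatorname{reg}_B(R_U\otimes_{A_v}N)\le1+\operatorname{reg}_vN$.*

*If $G'$ is obtained from $G$ by replacing $B\cup\bigcup_cH^c$ with $G(U,\gamma)$, then $\hat\mu(G')+\rho(U)\le\hat\mu(G)$.*

*Proof.* First attach the graphs at $c\in U\cap C$, one at a time. At each step we have a graph ring $R$ in which $c$ is simplicial, so $\Phi_c$ has no higher homology by Lemma 2.1(b).

The same holds for $R\otimes_{A_v}N$. Indeed, by Lemma 2.1(a), $R/x_cR$ is a sum of $A_v$-modules $\mathfrak m_v^w(w)$ and $A_v/(x_v)$. So $x_c$ remains a nonzerodivisor by Lemma 4.4(b).

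For $c\notin U$ the differential of $\Phi_c$ vanishes. It contributes a tensor factor with $E_c(\bar H^c)$ in degree one, and $R_{H^c-c}$ or $R_{\bar H^c-c}$ in degree zero. Lemma 2.1(c) and Proposition 3.4 bound the regularity of this factor as required.

Next, $\operatorname{reg}_B(R_U\otimes^L_{A_v}N)=1+\operatorname{reg}_vN$. Its only higher homology is $H_1=E_v(U)\otimes\operatorname{soc}N$, and $\operatorname{reg}_BH_1\le2+\operatorname{reg}_vN$. This gives the bound on $H_0$.

Finally, start with merges attaining $\hat\mu(G')$. For each $c\notin U$, either add $H^c-c$ as a disjoint graph, or return $c$ to the block containing $U$ and attach $\bar H^c$. By Lemma 3.2(a,b), suitable choices raise $\mu$ by at least $\rho(U)$. The result is an induced subgraph of one of the graphs defining $\hat\mu(G)$. ∎

For a complex $\mathcal C$ in nonnegative homological degrees, define $\mathcal C_+$ by the exact triangle $\mathcal C_+\to\mathcal C\to H_0(\mathcal C)$.

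**Lemma 5.2.** *Suppose that $\mathcal C_+$ has $\mathfrak m_B$-torsion homology and that $\operatorname{reg}_B\mathcal C\le r$. Then $\operatorname{reg}_BH_0(\mathcal C)\le r$. For $b\in\mathbb Z^B$ with $b(B)>r$, we have $\operatorname{reg}(\mathcal C_+)_b\le\operatorname{reg}\mathcal C$. Finally,*
$$\operatorname{reg}H_0(\mathcal C)\le\max\Big\{\operatorname{reg}\mathcal C,\ \sup_{b(B)\le r}\operatorname{reg}(\mathcal C_+)_b-1\Big\}.$$

*Proof.* The complex $R\Gamma_{\mathfrak m_B}\mathcal C_+\simeq\mathcal C_+$ has cohomology only in negative cohomological degrees. So $\mathcal C$ and $H_0(\mathcal C)$ have the same $H^p_{\mathfrak m_B}$ for $p\ge0$. In particular, $R\Gamma_{\mathfrak m_B}H_0(\mathcal C)$ vanishes in $B$-degrees above $r$. Now apply (2.1) to the triangle, one multidegree at a time. ∎

### 5.2. All Powers

**Proposition 5.3.** *Let $B$ be the only soft block, and put $P=J_B$, $I=J_H+P^s$ and $\mathcal C=\Phi(S_B/P^s)$. Then $I$ is contracted and $\operatorname{reg}_BS/I\le2s-1$. Both $S/I$ and $\mathcal C_+$ have regularity at most $\mu(G)+2(s-1)$.*

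*Proof.* Reorder the hard blocks so that $\hat\mu=\mu$. Lemmas 2.2 and 5.1 and (5.1) give $\operatorname{reg}\mathcal C\le\mu(G)+2(s-1)$ and $\operatorname{reg}_B\mathcal C\le2s-1$.

Given $c\in B$, number $B$ with $c$ first. Each factor in Lemma 2.2 is then either killed by $\mathfrak m_c$ or has $U(m)=B$. Factors of the second kind contribute no higher homology. Thus $\mathcal C_+$ has $\mathfrak m_B$-torsion homology.

Moreover, $\mathcal C_+$ vanishes in $B$-degrees below $2s$, where $\mathcal C$ agrees with $\Phi(S_B)$. Since $H_0(\mathcal C)=S/I$, Lemma 5.2 gives the regularity statements.

Let $g\in I\tilde S\cap S_a$. If $a(B)<2s$, then $g\in J_H\tilde S\cap S=J_H$. Otherwise $g$ is $\mathfrak m_B$-torsion modulo $I$ by Corollary 4.3, and $S/I$ has no such torsion in this degree. So $g\in I$. ∎

**Theorem 5.4.** *If no soft block other than the last is branching, then (3.1) holds for all $s$. Hence Theorem A(2) holds.*

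*Proof.* In each soft block but the last, choose two vertices, one of them the top, that include all its cut vertices. Let $X$ be the complement of the unchosen vertices of these blocks. We prove (3.1), together with $X$-contractedness, by induction on the number of soft blocks. Proposition 5.3 is the base case.

Otherwise apply Proposition 4.2 to the first soft block. The ideals $I+P$ and $I_m$ belong to ordered block graphs with one soft block fewer. These graphs arise by merging initial segments and deleting non-cut vertices, so their value of $\hat\mu$ is at most $\hat\mu(G)$. By induction these ideals are $X$-contracted, and hence so is $I$. Every factor, including $S/(I+P)$, has regularity at most $\hat\mu(G)+2(s-|m|-1)+2|m|$.

For Theorem A(2), order each component with its branching block last, if it has one. ∎

## 6. Squares and Cubes for All Block Graphs

**Theorem 6.1.** *For every ordered block graph, $J_H+J_F^2$ is contracted and (3.1) holds for $s\le3$. Hence Theorem A(1) holds.*

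We use induction on $s$, and then on the number of soft blocks. Proposition 3.4 covers $s=1$, and Proposition 5.3 covers one soft block.

So let $s\in\{2,3\}$, and let $B$ be the first soft block, with top $v$. From now on $F$ denotes the nonempty union of the later blocks. Let $G^1$ be the branch at $v$ containing $B$, and let $W$ be the union of the other branches. Let $\Lambda$ and $\Omega$ be the quotients of $S_{V(G^1)}$ and $S_{V(W)}$ by their hard edges. Put
$$B'=B-v,\quad A=A_v,\quad P=J_B,\quad \mathfrak f=J_F\Omega,\quad \mu^*=\hat\mu(G),$$
$$I=J_H+(P+J_F)^s,\qquad Q=(I+P)/I .$$
Write $Z_{[d]}$ for the part of $Z$ of $v$-degree $d$.

Induction handles $S/(I+P)$, so we must show $\operatorname{reg}Q\le\mu^*+2(s-1)$. Lemma 3.2(d) gives
$$\mu(G^1)+\hat\mu(W)\le\mu^*+1.\tag{6.1}$$

### 6.1. A Comparison Complex

Let $Q^\circ$ be the analogue of $Q$ for the graph $B\cup W$, and put $\mathcal C=\Phi(Q^\circ)$.

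By Proposition 4.2 and induction on $s$, the module $Q^\circ$ is filtered by the modules
$$R_{U(m)}(-\deg m)\otimes_A\Omega_m/\mathfrak f^{s-|m|},\qquad 0<|m|<s.$$
Here $\Omega_m$ is $\Omega$, with the hard blocks at $v$ merged if $v$ occurs in $m$. The second factor is full, and its $v$-regularity is at most $s-|m|-1$ by Lemma 4.4(c). So Lemma 5.1, (5.1) and induction give
$$\operatorname{reg}\mathcal C\le\mu^*+2(s-1),\qquad\operatorname{reg}_B\mathcal C\le2s-1.\tag{6.2}$$

The homology of $\mathcal C_+$ is $\mathfrak m_B$-torsion. For $c\in B'$, number $B$ with $c$ first and argue as in Proposition 5.3. On a chart at $v$, the ideal $P$ is generated by variables not occurring in $\Omega$. There $Q^\circ$ is filtered by shifts of $R_B\otimes_A\Omega/\mathfrak f^k$ with $k<s$, and these contribute no higher homology.

Next we claim that
$$Q=\operatorname{coker}\Big(\bigoplus_{j=1}^sP^j\Lambda\otimes_A\mathfrak f^{s-j}\to P\Lambda\otimes_A\Omega\Big)\tag{6.3}$$
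in $v$-degree zero, and in all degrees if $v$ is simplicial in $H$. In $v$-degree zero the two sides of the graph use disjoint variables, and the claim is clear.

Suppose $v$ is simplicial in $H$. By Lemma 2.1(b), $P\Lambda\to\Lambda$ is an $A$-free resolution of $R_{G^1}$, and $P\Lambda\otimes_A\Omega\to\Lambda\otimes_A\Omega$ is injective. So it suffices to prove that
$$\operatorname{Tor}_1^A(\mathfrak m_v^w,\Omega/\mathfrak f^{k+1})\to\operatorname{Tor}_1^A(\mathfrak m_v^w,\Omega/\mathfrak f^k)\quad\text{is zero for }1\le k<s.\tag{6.4}$$
Take a homogeneous tuple as in (4.2), with representatives $n_i$ of multidegree $a$. In this paragraph, $H$ denotes the hard part of $W$. Since $y_v=z_vx_v$, descending induction g gives $x_vn_i\in(J_H+J_F^{k+1})\tilde S$. Discarding one edge of $F$ yields $\bar n_i\in J_H[a+e_v]+J_F^k[a]$. Lemma 4.1 and the contractedness of $J_H+J_F^k$ now give $n_i\in J_H+J_F^k$. This proves (6.4) and (6.3).

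Formula (6.3) also holds for $Q^\circ$, with $P^j$ in place of $P^j\Lambda$. Merging the hard blocks at $v$ changes neither $Q$ nor $Q^\circ$ in positive $v$-degrees. By Lemma 5.1, $\Phi(P)\simeq P\Lambda$. Right exactness therefore gives
$$H_0(\mathcal C)=Q .$$

The complex $\Phi(P)$ consists of free $A$-modules and resolves a free $A$-module. Hence $\Phi(P\otimes_AZ)$ has no higher homology for any $Z$. In $B$-degrees at most $3$, the terms with $j\ge2$ in (6.3) vanish. Thus
$$\mathcal C_+\simeq0\quad\text{in $B$-degrees at most }3.\tag{6.5}$$

*Proof of Theorem 6.1 for $s=2$.* Lemma 5.2, (6.2) and (6.5) give $\operatorname{reg}Q\le\mu^*+2$ and $\operatorname{reg}_BQ\le3$.

Let $g\in I\tilde S\cap S_a$. By induction $g\in I+P$. If $a(B)\ge4$, then $g\in I$ by Corollary 4.3, because $Q$ has no $\mathfrak m_B$-torsion in that degree.

If $a(B)\le3$, choose $c\in B'$, with $a_c>0$ if possible. Since $\bar f_{kl}=\bar f_{kc}+\bar f_{cl}$, we have $I[a]=(J_H+(L_c+J_F)^2)[a]$. So again $g\in I$ by Corollary 4.3. ∎

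### 6.2. Second-Order Torsion

Put $N=\mathfrak f/\mathfrak f^2$. By the case $s=2$, $N$ is full, $\operatorname{reg}_vN\le1$, and $\operatorname{reg}N\le\hat\mu(W)+2$. In this subsection we assume that $v$ is simplicial in $H$.

Let $W^*$ be $W$ with the soft edges at $v$ removed. Let $\mathfrak f'\subseteq\Omega$ be generated by the soft edges not at $v$, so that $\Omega/\mathfrak f'=R_{W^*}$. Put $\hat N=\mathfrak f'/\mathfrak f'\mathfrak f$.

The map $\hat N\to N$ is bijective in $v$-degree $0$ and injective in $v$-degree $1$. By Lemma 2.1(b), $\mathfrak f'$ has linear relations over $A$, and hence so does $\hat N$. Lemma 4.4(c,d) shows that $\hat N$ is full with $\operatorname{reg}_v\hat N\le0$.

Consider any branch $G'$ at $v$, with block $D\ni v$. Define $H^c$ and $\bar H^c$ for $c\in D-v$ as in Section 5.1, without regard to hardness. For $i,j\in D-v$, possibly equal, put
$$\mathcal N_{ij}=\bigotimes_{c\in\{i,j\}}R_{\bar H^c-c}\otimes\bigotimes_{c\in D\setminus\{i,j,v\}}R_{H^c-c}.$$
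Let $\Xi_{ij}\subseteq\mathcal N_{ij}$ be generated by the $f_{ww'}$ with $w\in N_{H^i}(i)$ and $w'\in N_{H^j}(j)$. Then $\Xi_{ii}=0$.

For $i\ne j$, glue $\bar H^i$ and $\bar H^j$ by identifying $i$ with $j$. Then $\Xi_{ij}$ is the module $\Gamma_i$ of this graph, tensored with the other factors of $\mathcal N_{ij}$. By Lemma 2.1(c),
$$\operatorname{reg}\Xi_{ij}\le\mu(\bar H^i)+\mu(\bar H^j)+\sum_{c\in D\setminus\{i,j,v\}}\mu(H^c-c)\le\mu(G'-v)-1.\tag{6.6}$$
For the last inequality, attach $\bar H^i$ and $\bar H^j$ to the edge $ij$, and use Lemmas 3.2(b) and 3.5.

**Lemma 6.2.** *The module $\Theta=(H^0_{\mathfrak m_v}(N)/\operatorname{soc}N)_{[0]}$ satisfies $\operatorname{reg}\Theta\le\mu(W-v)+3$.*

*Proof.* The kernel $\mathfrak t=(\mathfrak f'\cap\mathfrak f^2)/\mathfrak f'\mathfrak f$ of $\hat N\to N$ lives in $v$-degrees at least $2$. Also $H^0_{\mathfrak m_v}(\hat N)=(\operatorname{soc}N)_{[0]}$ and $H^1_{\mathfrak m_v}(\hat N)_{[0]}=0$. Hence
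$$\Theta\cong H^1_{\mathfrak m_v}(\mathfrak t)_{[0]}=H^0(\mathbb P^1,\tilde{\mathfrak t}),$$
where $\tilde{\mathfrak t}$ is the sheaf on $\operatorname{Proj}A$ defined by $\mathfrak t$.

We claim that multiplication by the $f_{iv}f_{jv}$ gives an isomorphism
$$\bigoplus_{G'}\ \bigoplus_{i<j}\ \Xi_{ij}(-4)\otimes\widetilde R_{W''}(-2)\ \cong\ \tilde{\mathfrak t}.\tag{6.7}$$
Here $G'$ runs over the branches of $W$ at $v$ whose block $D$ is soft, and $W''$ is the union of the other branches. The shift $(-4)$ is in total degree, while $(-2)$ is the twist on $\mathbb P^1$.

We check this on a chart at $v$. The branches use disjoint variables there, so both $\hat N$ and $\mathfrak f/\mathfrak f^2$ are direct sums over the soft branches. It therefore suffices to treat a single branch $G'$.

Put $\mathfrak a=(y_c:c\in D-v)$, $P'=J_{D-v}\subseteq\mathfrak a$ and $J_-=\sum_cJ_{H^c}$. Each $J_{H^c}$ is radical, so $J_{H^c}\cap(y_c^2)\subseteq y_cJ_{H^c}$. Taking tensor products gives $J_-\cap\mathfrak a^2\subseteq J_-\mathfrak a$. Since $\mathfrak f^2=\mathfrak f'\mathfrak f+\mathfrak a^2$, it follows that $\mathfrak t$ is the kernel of
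$$\mathfrak a^2R/P'\mathfrak aR\longrightarrow R/P'R,\qquad R=\textstyle\bigotimes_cR_{H^c}.$$

In $(D-v)$-degree $2$, the source is $\bigoplus_{i\le j}y_iy_j\mathcal N_{ij}$. By Lemma 2.1(a), the kernel is $\bigoplus_{i<j} y_iy_j\Xi_{ij}$.

In $(D-v)$-degree $d\ge3$, the source is spanned by monomials having $e\in[2,d]$ factors $y$ on $D-v$. The relations $P'\mathfrak a$ redistribute these factors freely over $D-v$. The relations of $R$ pass a factor $y$ between $D-v$ and any $H^c$, as long as $e$ stays in $[2,d]$. This interval contains two integers, so a factor $y$ can be moved from any $H^c$ to any other. Hence monomials that agree in $R/P'R$ already agree in the source, and the map is injective. This proves (6.7).

It remains to bound $K=H^1_{\mathfrak m_v}(R_{W''_v})_{[-2]}$. The complex $(R\Gamma_{\mathfrak m_v}R_{W''_v})_{[-2]}$ has regularity at most $\mu(W''_v)$. Its only other cohomology is $H^2=R_{W'''}(2)$, where $W'''$ is $W''$ with $v$ and its neighbours deleted. So Lemma 3.2(c) gives
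$$\operatorname{reg}K\le\max\{\mu(W''_v)-1,\ \mu(W''')\}\le\mu(W''-v).$$
By (6.6), each summand $\Xi_{ij}(-4)\otimes K$ of $\Theta$ has regularity at most $\mu(G'-v)+3+\mu(W''-v)=\mu(W-v)+3$. ∎

### 6.3. Cubes

*Proof of Theorem 6.1 for $s=3$.* By Lemma 5.2, (6.2) and (6.5), it suffices to show that
$$\operatorname{reg}(\mathcal C_+)_b\le\mu^*+5\qquad\text{whenever }b(B)\in\{4,5\}.$$
If $b_v>0$, we merge the hard blocks at $v$, and so assume that $v$ is simplicial in $H$.

Put $M^\circ=P/P^2$, $M=P\Lambda/P^2\Lambda$ and $\mathcal Y=\Phi(M^\circ\otimes_AN)$. In the degrees under consideration, (6.3) gives an exact sequence
$$0\to M^\circ\otimes_AN\to Q^\circ\to P\otimes_A\Omega/\mathfrak f\to0 .$$
Applying $\Phi$ to the last term gives no higher homology, so $(\mathcal C_+)_b\simeq(\mathcal Y_+)_b$.

*Case 1: $b_v=0$.* Here $\mathcal Y_+\simeq\Phi(S_{B'}/J_{B'}^2)_+\otimes N_{[0]}$. By Proposition 5.3 and (6.1), its regularity is at most
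$$\mu(G^1-v)+2+\hat\mu(W)+2\le\mu^*+5.$$

Before treating $b_v>0$, we record two properties of $\mathcal Y$. By Lemma 4.4(b), the filtration of $M^\circ$ from Lemma 2.2 remains exact on tensoring with any full module $N'$. Arguing as in Section 6.1, we find that $\Phi(M^\circ\otimes_AN')$ has $\mathfrak m_B$-torsion higher homology, and that
$$\operatorname{reg}_B\Phi(M^\circ\otimes_AN')\le3+\operatorname{reg}_vN'.\tag{6.8}$$

Next, let $G'=G(U,\gamma)$. By Lemma 4.4(a) and (6.4), there is an exact sequence
$$0\to E_v(G')\otimes\Gamma_v(W)\to R_{G'}\otimes_AN\to R_{G'}\otimes_A\Omega/\mathfrak f^2\to R_{G'\cup W}\to0 .$$
Lemmas 2.1(c) and 3.2(d) and the case $s=2$ give $\operatorname{reg}(R_{G'}\otimes_AN)\le\hat\mu(G'\cup W)+2$. Lemma 5.1 then yields
$$\operatorname{reg}\mathcal Y\le\mu^*+4.\tag{6.9}$$

*Case 2: $b_v>0$ and $b(B)=5$.* Apply Lemma 5.2 to $\mathcal Y$ with $r=4$, using (6.8) and (6.9).

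*Case 3: $b_v=1$ and $b(B')=3$.* By (6.8), the only local cohomology of $H_0(\mathcal Y)=M\otimes_AN$ with respect to $\mathfrak m_B$ in degree $b$ is $H^0$. By (6.9), it suffices to prove
$$\operatorname{reg}H^0_{\mathfrak m_B}(M\otimes_AN)_b\le\mu^*+4 .$$

On a chart at $v$, the module $M$ is a sum of modules $f_{cv}R$, where each $R$ is a localized graph ring. So its $\mathfrak m_{B'}$-torsion lies in $B'$-degree $1$. On such a chart, $N$ and $\hat N$ are free over the localization of $A$. Thus, in $B'$-degree $3$, the $\mathfrak m_B$-torsion and the $\mathfrak m_{B'}$-torsion coincide, both for $M\otimes_AN$ and for $M\otimes_A\hat N$. For the latter they vanish in degree $b$, by (6.8) and Lemma 5.2.

Put $L=(\mathfrak f/\mathfrak f')_{[1]}$. The sequence
$$0\to(M\otimes_A\hat N)_{[1]}\to(M\otimes_AN)_{[1]}\to M_{[0]}\otimes L\to0$$
is split exact over $S_{B'}$. Hence the module in question is $\Delta\otimes L$, where $\Delta$ is the corresponding multigraded part of $H^0_{\mathfrak m_{B'}}(M_{[0]})$.

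In $B'$-degree $3$, $\Delta$ is the only local cohomology of $\Lambda_{[0]}/J_{B'}^2\Lambda_{[0]}$ with respect to $\mathfrak m_{B'}$. So $\operatorname{reg}\Delta\le\mu(G^1-v)+2$ by Proposition 5.3 and (2.1).

The exact sequence $0\to E_v(W^*)\to E_v(W)\to L\to0$ and the inequality $\mu(W^*)\le\mu(W)+1$ give $\operatorname{reg}L\le\mu(W)+1$. Now (6.1) finishes this case.

*Case 4: $b_v\ge2$ and $b(B)=4$.* Let $K$ be the image of $P^2\otimes_AN\to P\otimes_AN$. It starts in $B$-degree $4$, and $\Phi(P\otimes_AN)\simeq P\Lambda\otimes_AN$. So in degree $b$ the only possible higher homology of $\mathcal Y$ is
$$H_1(\mathcal Y)_b=\ker\big(H_0\Phi(K)_b\to P\Lambda\otimes_AN\big).$$
This vanishes unless $b=\deg f_{iv}f_{jv}$ for some $i,j\in B'$.

For such $b$, we compute the kernel of
$$\psi:\mathcal N_{ij}\otimes N_{[0]}\to P\Lambda\otimes_AN,\qquad \xi\otimes g\mapsto f_{iv}f_{jv}\xi\otimes g,$$
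where $\mathcal N_{ij}$ is formed in $G^1$. We make four observations.

- The map $\psi$ is injective on the charts at $v$. So $\ker\psi\subseteq\mathcal N_{ij}\otimes H^0_{\mathfrak m_v}(N)_{[0]}$.
- The kernel contains $\mathcal N_{ij}\otimes(\operatorname{soc}N)_{[0]}$, because $P\Lambda$ is generated in $v$-degrees at most $1$.
- The kernel contains $\Xi_{ij}\otimes H^0_{\mathfrak m_v}(N)_{[0]}$. Indeed, $f_{iv}f_{jv}f_{ww'}=f_{wv}f_{w'v}f_{ij}$ in $\Lambda$, and $\mathfrak m_v^2H^0_{\mathfrak m_v}(N)=0$.
- Modulo $J_{B'}$, multiplication by $f_{iv}f_{jv}$ induces a map $(\mathcal N_{ij}/\Xi_{ij})\otimes A\to E_v(G^1)\otimes A$. By Lemma 2.1(a), it is a sum of the standard presentations of modules $\mathfrak m_v^w$. So by Lemma 4.4(a), the image of $\ker\psi$ modulo $\Xi_{ij}$ lies in $(\mathcal N_{ij}/\Xi_{ij})\otimes\operatorname{soc}N$.

Therefore
$$\ker\psi=\mathcal N_{ij}\otimes(\operatorname{soc}N)_{[0]}+\Xi_{ij}\otimes H^0_{\mathfrak m_v}(N)_{[0]} .$$
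The same computation for $B$ in place of $G^1$ gives $K_b\cong(N/\operatorname{soc}N)_{[0]}(-4)$, and so $H_0\Phi(K)_b=\mathcal N_{ij}\otimes K_b$. Thus $H_1(\mathcal Y)_b\cong\Xi_{ij}\otimes\Theta(-4)$.

By (6.6) and Lemma 6.2, this module has regularity at most
$$\big(\mu(G^1-v)-1\big)+\big(\mu(W-v)+3\big)+4=\mu(G-v)+6 .$$
It lies in homological degree $1$, so $\operatorname{reg}(\mathcal C_+)_b\le\mu^*+5$. ∎

## 7. Failure from the Fourth Power On

For $p\ge1$, let $T_p$ consist of triangles $\{u_1,u_2,c_0\}$ and $\{w_1,w_2,c_p\}$ joined by a path $c_0,\dots,c_p$. Let $G_p$ be obtained by attaching a leaf $u'$ to every vertex $u$ of $T_p$. It has $2p+10$ vertices and two branching blocks.

Nambi and Selvaraja [NS] showed that such leaves make a binomial edge ideal locally resemble a monomial edge ideal. We use the relation that an even closed walk gives in the Rees algebra of an edge ideal [V], and keep track of the degrees of its coefficients.

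**Theorem 7.1.** *We have $\nu(G_p)=p+6$, and for all $s\ge p+3$,*
$$\operatorname{reg}(S/J_{G_p}^s)\ge\nu(G_p)+2(s-1)+p .$$

*Proof.* By Lemma 3.2(a), a maximizing set for $\mu(G_p)$ can be taken to consist of all leaves and a set $U\subseteq V(T_p)$. Its value of $\kappa$ is $|U|$ plus the number of components of $T_p[U]$ having an edge. Each vertex of $T_p$ lies in at most two blocks of $T_p$, so each deletion adds at most one component. Hence $\nu(G_p)=\mu(G_p)=|V(T_p)|+1=p+6$.

The closed walk
$$c_0,u_1,u_2,c_0,c_1,\dots,c_p,w_1,w_2,c_p,\dots,c_1,c_0$$
has length $2p+6$. Its alternate edges form two disjoint multisets of size $p+3$. Add $s-p-3$ copies of $c_0u_1$ to each, obtaining multisets $M_1,M_2$ with a common degree vector $b$ on $V(T_p)$.

These are the only multisets of edges of $T_p$ with degree vector $b$. Indeed, $b_{u_2}=1$, and the choice of the edge at $u_2$ determines all other multiplicities.

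For an edge $uw$ of $T_p$, put $\delta_{uw}=f_{u'w'}$. Write $f^M$ and $\delta^M$ for products over a multiset $M$. Multiplying the identities
$$x_ux_w\delta_{uw}=x_{u'}x_{w'}f_{uw}+x_{u'}x_uf_{ww'}-x_{w'}x_wf_{uu'}$$
over $M_i$ expresses $x^b\delta^{M_i}$ in terms of the generators $f^M$ of $J_{G_p}^s$. Multiply the expression for $M_1$ by $\delta^{M_2}$ and the one for $M_2$ by $\delta^{M_1}$, and subtract. This gives a syzygy of multidegree $b$ on $V(T_p)$ in which $f^{M_1}$ has a nonzero coefficient.

Consequently, any multihomogeneous generating set of the syzygies contains one, say $\sum_Mg_Mf^M=0$, with $g_{M_1}\ne0$ and multidegree exactly $b$ on $V(T_p)$. Its coefficients $g_{M_1}$ and $g_{M_2}$ involve only leaf variables.

Substitute $(x_u,y_u)\mapsto(x_{u'},y_{u'})$ for all $u\in V(T_p)$. This kills every term involving a leaf edge and leaves
$$g_{M_1}\delta^{M_1}+g_{M_2}\delta^{M_2}=0 .$$
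The $\delta_{uw}$ are pairwise non-associate irreducible quadrics, so $\deg g_{M_1}\ge2(p+3)$.

Redundant generators of $J_{G_p}^s$ contribute only syzygies of degree $2s$. Hence $\operatorname{Tor}_2^S(S/J_{G_p}^s,\mathbb K)$ is nonzero in some degree at least $2s+2p+6$. It follows that
$$\operatorname{reg}(S/J_{G_p}^s)\ge2s+2p+4=\nu(G_p)+2(s-1)+p .\qquad∎$$

Theorem 3.3, Proposition 3.4 and Theorems 5.4, 6.1 and 7.1 together prove Theorem A.

## References

[BHT] S. Beyarslan, H. T. Hà and T. N. Trung, *Regularity of powers of forests and cycles*, J. Algebraic Combin. 42 (2015).

[BV] W. Bruns and U. Vetter, *Determinantal Rings*, Lecture Notes in Math. 1327, Springer, 1988.

[EHU] D. Eisenbud, C. Huneke and B. Ulrich, *The regularity of Tor and graded Betti numbers*, Amer. J. Math. 128 (2006).

[ERT] V. Ene, G. Rinaldo and N. Terai, *Powers of binomial edge ideals with quadratic Gröbner bases*, arXiv:2009.08341.

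[H] C. Huneke, *Powers of ideals generated by weak $d$-sequences*, J. Algebra 68 (1981).

[HHHKR] J. Herzog, T. Hibi, F. Hreinsdóttir, T. Kahle and J. Rauh, *Binomial edge ideals and conditional independence statements*, Adv. in Appl. Math. 45 (2010).

[HR] J. Herzog and G. Rinaldo, *On the extremal Betti numbers of binomial edge ideals of block graphs*, Electron. J. Combin. 25 (2018), P1.63.

[JKS] A. V. Jayanthan, A. Kumar and R. Sarkar, *Regularity of powers of quadratic sequences with applications to binomial ideals*, arXiv:1910.01817.

[JNR] A. V. Jayanthan, N. Narayanan and B. V. Raghavendra Rao, *Regularity of binomial edge ideals of certain block graphs*, arXiv:1601.01086.

[L] A. LaClair, *Combinatorics of Castelnuovo–Mumford regularity of binomial edge ideals*, arXiv:2307.09179.

[MR] C. Mascia and G. Rinaldo, *Krull dimension and regularity of binomial edge ideals of block graphs*, arXiv:1803.01239.

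[NK] M. Amalore Nambi and N. Kumar, *$d$-sequence edge binomials, and regularity of powers of binomial edge ideals of trees*, arXiv:2209.07218.

[NS] M. Amalore Nambi and S. Selvaraja, *Symbolic powers of binomial edge ideals via $d$-sequences*, arXiv:2612.04627.

[O] M. Ohtani, *Graphs and ideals generated by some 2-minors*, Comm. Algebra 39 (2011).

[SZ] Y.-H. Shen and G. Zhu, *Regularity of powers of (parity) binomial edge ideals*, arXiv:2111.14175.

[V] R. H. Villarreal, *Rees algebras of edge ideals*, Comm. Algebra 23 (1995).

[ZS] O. Zariski and P. Samuel, *Commutative Algebra*, Vol. II, Van Nostrand, 1960.
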